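\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}

\title{\bf Explicit asymmetric covering codes\\ within a polynomial factor of optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An asymmetric covering code of length $n$ and radius $R$ is a set of binary words from which every word can be reached by changing at most $R$ ones to zeros. For growing $R$, the least size $K^+(n,R)$ of such a code is known up to a polynomial factor, by an argument that gives no efficient construction. We attain the same accuracy explicitly for all $R\le n^{2/3}$. Our codes have size $n^{O(1)}K^+(n,R)$, a codeword is computed from its index in deterministic polynomial time, and the index of a codeword covering any given word is found in expected polynomial time. A second construction works for every radius and comes within $O(R^{1/3}\log^5n)$ bits of optimal. It also applies to ordinary covering codes, where the best published explicit construction known to us loses $n^{1-o(1)}$ bits at linear radius, and it extends to every permutation-invariant covering problem over a fixed alphabet.
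\end{abstract}

\section{Introduction}

A binary word is to be stored, and we may turn up to $R$ of its zeros into ones before storing it. How many bits can be saved, and can an efficient algorithm save them for every word? The first question asks for the size of the smallest asymmetric covering code. The second asks whether such a code can be written down and used.

Let $Q_n=\{0,1\}^n$, ordered coordinatewise by $\preceq$, and let $w(x)$ be the number of ones in $x$. A word $c$ \emph{covers} $x$ within radius $R$ if $x\preceq c$ and $w(c)-w(x)\le R$. An \emph{$(n,R)^+$-code} is a subset of $Q_n$ that covers every word within radius $R$, and $K^+(n,R)$ is the least size of one. Dropping the condition $x\preceq c$ and using Hamming distance gives the ordinary, or \emph{symmetric}, covering codes of \cite{CHLL}. Logarithms are to base 2.

We call a family of codes \emph{explicit} if each code is the image of a map $\{0,1\}^D\to Q_n$, where $D$ and the map are computed from the parameters in deterministic time $n^{O(1)}$. The map is the \emph{decoder} and its argument is an \emph{index}. The \emph{redundancy} is $D$ minus the logarithm of the size of an optimal code. An \emph{encoder} takes any word $x$ and finds the index of a codeword covering it. Our encoders never err, and they share no random bits with the decoder.

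Cooper, Ellis and Kahng \cite{CEK} introduced asymmetric covering codes for a compression problem in chip design, and proved that $K^+(n,R)=\Theta(2^n/n^R)$ for fixed $R$; small cases are treated in \cite{ARS}. Their proof is probabilistic, and they showed that linear codes are far from optimal. They asked what happens when $R$ grows with $n$, and whether nearly optimal codes can be computed in polynomial time. For symmetric codes of fixed radius, the upper bound of \cite{KSV} has recently been sharpened to an asymptotic formula; see \cite{Liu} and the references there.

For growing radius, the greedy argument \cite{Lov} gives codes within $O(\log n)$ bits of optimal, but it takes exponential time. Explicit codes have been much larger. The usual construction is a direct sum of short codes, as in \cite{DGH}. Potukuchi and Zhang \cite{PZ} improved it for symmetric codes of linear radius, with a redundancy bound of $n/(\log n)^{1-o(1)}$. Polar codes \cite{KU} are efficient, but their guarantee is for a random word. Sharing one hash function among $\sqrt n$ blocks, in the way that Shpilka \cite{Shp} shares one for write-once memories, gives redundancy $n^{1/2+o(1)}$. We have not seen this stated for covering codes, but regard it as known.

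Our main result, Theorem \ref{thm:small}, is that
\begin{center}
\emph{for all $R\le n^{2/3}$ there are explicit $(n,R)^+$-codes of redundancy $O(\log n)$,}
\end{center}
with an encoder running in expected polynomial time. The codewords are zero sets of vectors over $\Z_q$, with $q$ close to the number of zeros of $x$ divided by $R$. So linear algebra is well suited to the asymmetric problem, even though binary linear codes are not. Theorem \ref{thm:large} treats all radii, and symmetric codes as well, with redundancy at most $n^{1/3}(\log n)^{O(1)}$.

Several ingredients are borrowed. Zero sets of linear maps appear in covering designs from finite geometries \cite{GKP} and in approximate membership structures \cite{DP}, and solving linear equations is the standard way to quantize an erasure source \cite{MY}. Our indexing is a form of bits-back coding \cite{FH}. We remove randomness with the generator of Nisan and Wigderson \cite{NW} and Trevisan \cite{Tre}, used in the ``compress or random'' manner of catalytic computation \cite{CLMP}. The second construction is modelled on Wagner's tree of lists \cite{Wag}, with one hash function per level as in Nisan's generator \cite{Nis}.

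Section \ref{sec:bounds} records the size of optimal codes and disposes of constant radius. Sections \ref{sec:small} and \ref{sec:large} contain the two constructions and can be read independently of each other. Section \ref{sec:conclusion} lists open problems and tabulates the bounds.

\section{Asymptotic bounds}\label{sec:bounds}

Let $H$ be the binary entropy function. For $0\le R\le n$ put
$$
\beta(n,R)=\binom{n+R}{\lfloor (n+R)/2\rfloor}\Big/\binom{n+R}{R},\qquad
F(n,R)=(n+R)\Big(1-H\Big(\frac{R}{n+R}\Big)\Big).
$$
By Stirling's formula, $\log\beta(n,R)=F(n,R)+O(\log(n+1))$. The function $F$ is defined for real arguments and is homogeneous of degree one. It has $F(n,0)=n$, and it changes by $O(\log(n+1))$ when $R$ changes by at most 2. In particular,
\begin{equation}\label{eq:beta}
\log\beta(n,R)\ge n-O\big((R+1)\log(n+1)\big).
\end{equation}
The following estimate is a routine application of the greedy argument.

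\begin{prop}\label{prop:size}
We have $\beta(n,R)=\max_l\binom nl/\binom{l+R}{R}$ and
$$\beta(n,R)\le K^+(n,R)\le(n+1)^2\beta(n,R).$$
\end{prop}
\begin{proof}
The first claim follows from $\binom nl/\binom{l+R}R=\binom{n+R}{l+R}/\binom{n+R}R$. A codeword covers at most $\binom{l+R}R$ words of weight $l$, which gives the lower bound. For $l\le n-R$, the greedy bound \cite{Lov} covers the words of weight $l$ by at most $(1+\ln\binom{l+R}R)\binom nl/\binom{l+R}R\le(n+1)\beta(n,R)$ words of weight $l+R$. The all-ones word, used for $l=n-R$, covers the remaining words.
\end{proof}

For example, $K^+(n,n/2)$ is $(32/27)^{n/2}$ up to a polynomial factor.

For constant $R$, a checksum makes the patching argument of \cite{CEK} explicit. This gives the codes within a constant factor of optimal that were requested there.

\begin{prop}\label{prop:const}
For $1\le R\le n$ there are explicit $(n,R)^+$-codes of redundancy at most $8R$, with a polynomial-time encoder.
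\end{prop}
\begin{proof}
First let $R=1$ and $n\ge6$, and let $t$ be the largest integer with $3\cdot2^t\le n$. Choose $t$ disjoint blocks of coordinates. Block $i$ consists of $2^{t-i}$ pairs, numbered by the residues modulo $2^{t-i}$, and a register of $t-i$ bits. Its checksum $s_i$ is the value of the register plus $\sum_jjw_j$, modulo $2^{t-i}$, where $w_j$ is the weight of pair $j$. Call the block \emph{stuck} if pair $-s_i$ equals $11$. Exactly a quarter of its settings are stuck.

Take the words for which, for some $i$, the blocks before $i$ are stuck and $s_i=0$. In the first block that is not stuck, raising one bit makes $s_i=0$. If all blocks are stuck, the word is already in the code, since $s_t=0$. The words belonging to a given $i$ are directly parametrized by $n-t+2-i$ bits, because a checksum determines its register. Hence $D=n-t+2$ bits suffice, and $2^D\le24\cdot2^n/n$. For $n<6$ the whole cube meets this bound.

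For general $R$, take the direct sum of $R$ such codes, each of length at least $n/(2R)$. Then $2^D\le2^n(48R/n)^R$, while $K^+(n,R)\ge2^n(R/(en))^R$ by counting.
\end{proof}

Both of the main constructions use the following standard hash family.

\begin{lemma}\label{lem:hash}
Let $p$ be prime and $k\le e$. Choose $\omega,\zeta\in\F_{p^e}$ independently and uniformly. For $u\in\F_p^\Lambda$, let $Tu$ consist of the first $k$ coordinates of $\zeta\sum_{i<\Lambda}u_i\omega^i$ over $\F_p$. Then $T$ is linear, and $\mathbf P(Tu=0)\le p^{-k}+\Lambda p^{-e}$ for every $u\ne0$.
\end{lemma}
\begin{proof}
The sum vanishes for fewer than $\Lambda$ values of $\omega$. For any other $\omega$, its product with $\zeta$ is uniform.
\end{proof}

The field can be constructed deterministically in time polynomial in $p$ and $e$ \cite{Sho}.

\section{Explicit codes for small radius}\label{sec:small}

Given $x$ of weight $l$, we look for a word $c\succeq x$ of weight $l+r$ that can be recovered, with $O(\log n)$ extra bits, from another word $x'\preceq c$ of weight $l$. We then store $x'$ in place of $x$. If $x'$ can be prescribed freely among the words below $c$, it carries $\log\binom{l+r}r$ bits of other data at no cost. By Proposition \ref{prop:size}, this is the saving we need. We first find $c$ with the help of a random seed, and then obtain the seed from the other data.

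\subsection{Zero sets}

For $c$ of weight $l+r$ and $0\le\mu<\binom{l+r}r$, let $c[\mu]$ be word number $\mu$ among the words of weight $l$ below $c$, in lexicographic order. Given $c$, each of $\mu$ and $c[\mu]$ is computable from the other in polynomial time. It will be important that the seed below is polynomially shorter than $n$.

\begin{prop}\label{prop:zero}
Let $n$ be sufficiently large, $1\le r\le n^{2/3}$, $0\le l\le3n/4$ and $M=\lceil n^{0.94}\rceil$. There is a polynomial-time algorithm which, given $r$, a seed $\sigma\in\{0,1\}^M$ and a word $x\in Q_n$ of weight $l$, prints a list $L_\sigma(x)$ of at most $n^3$ words, with the following property. Call $\sigma$ \emph{good} for $(x,\mu)$ if some $c\succeq x$ of weight $l+r$ belongs to both $L_\sigma(x)$ and $L_\sigma(c[\mu])$. Then for every $x$ and $\mu$, the proportion of good seeds is at least $n^{-2}$.
\end{prop}
\begin{proof}
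Let $q$ be an integer nearest to $(n-l)/r$, so that $n^{1/3}/5\le q\le n$. Put
$$
s=\lfloor n^{1/16}\rfloor,\quad g=s^4,\quad m=\lceil n/g\rceil,\quad k=\lceil l/m\rceil+3s^3,\quad E=mk-l.
$$
Then $g\le q$, $k=O(g)$ and $3<E=O(n/s)$. These numbers depend only on $n$, $l$ and $r$.

\medskip\noindent\emph{The lists.}
We make four independent random choices.
\begin{enumerate}
\item Write the $n$ positions in an array with $g$ rows and $m$ columns, possibly leaving blanks, and rotate each row by an independent uniform amount. Call the resulting columns \emph{groups}.
\item Choose $B_1,\dots,B_g\in\Z_q^k$ uniformly. For $v=(v_1,\dots,v_m)\in(\Z_q^k)^m$ and a position $i$ in row $a$ and group $b$, put $f_i(v)=\langle B_a,v_b\rangle$.
\item For each prime $p\mid q$, choose a map $\F_p^{mk}\to\F_p^{E-3}$ from Lemma \ref{lem:hash}, with $e=E+\lceil\log(mk)\rceil$. By the Chinese remainder theorem, form a linear map $T:\Z_q^{mk}\to\Z_q^{E-3}$ having these reductions.
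\item Choose $\tau\in\Z_q^{E-3}$ uniformly.
\end{enumerate}
Let $Z(v)\in Q_n$ have its ones at the positions $i$ with $f_i(v)=0$, and let $V_x=\{v:Z(v)\succeq x\}$. The conditions $v\in V_x$ and $Tv=\tau$ form a linear system over $\Z_q$, which can be solved in polynomial time. If it has at most $q^3$ solutions $v$, then $L_\sigma(x)$ lists the words $Z(v)$. Otherwise the list is empty.

The logarithm of the number of possible choices is $O((g^2+E)\log n)=o(M)$. We make the choices by reducing the integer $\sigma$ modulo this number, so that every event retains at least half of its probability. It therefore suffices to show that uniform choices are good with probability $\Omega(1/n)$.

\medskip\noindent\emph{Free sets.}
Identify words with their sets of ones. Call a set of positions \emph{free} if its forms $f_i$ are linearly independent modulo every prime $p\mid q$. Equivalently, they jointly take every possible value over $\Z_q$. A set is free if and only if its part in each group is free.

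The number of ones of $x$ in a given group is a sum of $g$ independent indicators, and has mean $l/m$. By Hoeffding's inequality, it exceeds $l/m+s^3$ with probability at most $\exp(-2s^2)$. Also, any $k-s^3$ or fewer of the $B_a$ are dependent modulo $p$ with probability at most $2^{-s^3}$. So, except with probability
$m\exp(-2s^2)+m(g+1)^sq\,2^{-s^3}=o(1)$, we have:
\begin{equation}\label{eq:free}
\mbox{$x$ together with any $s$ or fewer further positions in each group is free.}
\end{equation}
Fix the first two choices so that (\ref{eq:free}) holds.

\medskip\noindent\emph{The number of zeros.}
Call $v\in V_x$ \emph{useful} if $Z(v)$ is free and has weight $l+r$. We claim that a uniform $v\in V_x$ is useful with probability $\Omega(1/n)$.

Let group $b$ have $z_b\le g$ positions outside $x$, and let $Y_b$ of them lie in $Z(v)$. The $Y_b$ are independent. By (\ref{eq:free}), the values $f_i(v)$ at these $z_b$ positions are uniform and $s$-wise independent. So for $j\le s$,
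$$
S_j:=\mathbf E\binom{Y_b}{j}=\binom{z_b}jq^{-j}\le\frac1{j!},
$$
exactly as for the binomial distribution $\mathrm{Bin}(z_b,1/q)$. By the Bonferroni inequalities, for $i<s$ the probability that $Y_b=i$ is within $\binom siS_s$ of $\sum_{j=i}^{s-1}(-1)^{j-i}\binom jiS_j$. Moreover $\mathbf P(Y_b\ge s)\le S_s$. The same statements hold for the binomial distribution, so the two are within $2^{s+1}/s!$ in total variation. Using (\ref{eq:free}) again, $v$ is useful with probability at least
$$
\mathbf P\big(\mathrm{Bin}(n-l,1/q)=r\big)-m2^{s+2}/s!.
$$
The second term is $n^{-\omega(1)}$. For the first, put $\rho=r/(n-l)$, so that $|\rho-1/q|\le q^{-2}$. The usual entropy estimate, with relative entropy bounded by the $\chi^2$-divergence, shows that the first term is at least
$$
\frac1{n+1}\exp\Big(-\frac{n(\rho-1/q)^2}{q^{-1}(1-q^{-1})}\Big)\ge\frac{\exp(-2n/q^3)}{n+1}=\Omega(1/n).
$$
This proves the claim.

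\medskip\noindent\emph{The two systems.}
Let $y$ be any free word of weight $l$. The surjection $(f_i)_{i\in y}$ onto $\Z_q^l$ splits. Hence $|V_y|=q^E$, and the reduction of $V_y$ modulo any prime $p\mid q$ has dimension $E$. Consider the kernel of $T$ on this reduction. It always has at least $p^3$ elements, and it has at least $p^4$ if $T$ is not onto there. By Lemma \ref{lem:hash}, its expected size is at most $1+p^E(p^{3-E}+p^{-E})=p^3+2$. Therefore $T$ fails to map $V_y$ onto $\Z_q^{E-3}$ with probability at most
$$
\sum_p\frac2{p^4-p^3}\le\frac38.
$$

Now let $v$ be useful, $c=Z(v)$ and $x'=c[\mu]$. Both $x$ and $x'$ are free, and neither depends on $T$. So with probability at least $1/4$ the map $T$ is onto on both $V_x$ and $V_{x'}$; we then say that $v$ \emph{survives}. If $v$ survives and $\tau=Tv$, the systems for $x$ and $x'$ have exactly $q^3$ solutions each, and $v$ solves both. The choices are then good. For a fixed $T$, at most $q^3$ surviving vectors give the same $\tau$. The probability of good choices is thus at least
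$$
\frac{\mathbf E(\mbox{number of surviving }v)}{q^3\cdot q^{E-3}}\ \ge\ \frac14\,\mathbf P(v\mbox{ is useful})=\Omega(1/n).\qedhere
$$
\end{proof}

Observe that whether $\sigma$ is good for $(x,\mu)$ can be tested in polynomial time.

\subsection{Removing the seed}

The next lemma says that any string either supplies a good seed or can be compressed. It is the reconstruction argument of \cite{NW,Tre}, and we include the proof to make the lengths and running times clear.

\begin{lemma}\label{lem:nw}
Let $n$ be sufficiently large, $M=\lceil n^{0.94}\rceil$ and $N=\lceil n^{0.96}\rceil$. There are $d=O(\log n)$, a polynomial-time map $G:\{0,1\}^N\times\{0,1\}^d\to\{0,1\}^M$ and a deterministic polynomial-time oracle algorithm $\mathrm{Rec}$ with the following property. Suppose that $A\subseteq\{0,1\}^M$ has density at least $n^{-2}$, and that $G(z,y)\notin A$ for all $y$. Then $z=\mathrm{Rec}^A(\alpha)$ for some string $\alpha$ of length $\lfloor N/2\rfloor$. Given $z$ and an oracle for $A$, such an $\alpha$ can be found in expected polynomial time.
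\end{lemma}
\begin{proof}
Put $\delta=n^{-2}/M$. We use two standard objects. The first is a polynomial-time encoding of $z\in\{0,1\}^N$ as a function $\hat z:\{0,1\}^\lambda\to\{0,1\}$, where $\lambda=O(\log n)$, with the following property: given the table of any function, one can list in deterministic polynomial time all $z$ for which $\hat z$ agrees with it on a fraction at least $(1+\delta)/2$ of the inputs. Reed--Solomon codes concatenated with Hadamard codes have this property \cite{STV}. The second is a family of $\lambda$-sets $S_1,\dots,S_M\subseteq\{1,\dots,d\}$ with $d=O(\log n)$ and pairwise intersections of size at most $0.01\log n$. Such a family is found greedily in polynomial time \cite{NW,Tre}. Define $G(z,y)_i=\hat z(y|_{S_i})$.

Let $y$ and $u\in\{0,1\}^M$ be uniform, write $G_i=G(z,y)_i$, and put
$$p_i=\mathbf P\big((G_1,\dots,G_i,u_{i+1},\dots,u_M)\in A\big).$$
Then $p_0\ge n^{-2}$ and $p_M=0$. Guess that $G_i=1-u_i$ if $(G_1,\dots,G_{i-1},u_i,\dots,u_M)\in A$, and that $G_i=u_i$ otherwise. The guess is right with probability
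$$\tfrac12(1-p_i)+\tfrac12(2p_{i-1}-p_i)=\tfrac12+p_{i-1}-p_i.$$
For uniform $i$, this is at least $1/2+\delta$ on average.

Now fix at random $i$, $u$ and the bits of $y$ outside $S_i$. The guess becomes a function of $y|_{S_i}$. With probability at least $\delta/2$, it agrees with $\hat z$ on a fraction at least $(1+\delta)/2$ of the inputs. We repeat until this happens. Each $G_j$ with $j<i$ now depends on at most $0.01\log n$ bits. Let $\alpha$ contain the fixed values, the tables of these $G_j$, and the place of $z$ in the decoded list. This takes $O(Mn^{0.01})=o(N)$ bits, and with the oracle it determines $z$ in polynomial time.
\end{proof}

\begin{prop}\label{prop:step}
Let $n$ be sufficiently large, $0\le r\le n^{2/3}$ and $N=\lceil n^{0.96}\rceil$. Any $x\in Q_n$ and $u\in\{0,1\}^{2N}$ can be converted, in expected polynomial time, into a string of length
$$2N+\log\beta(n,r)+O(\log n),$$
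from which a deterministic polynomial-time algorithm recovers $u$ and a word covering $x$ within radius $r$. The length depends only on $n$ and $r$.
\end{prop}
\begin{proof}
The string begins with $l=w(x)$ and the number of the case below that applies, and it is padded at the end to a common length.

\smallskip\noindent\emph{Case 1: $r=0$ or $l>3n/4$.} Here $\binom nl\le\beta(n,r)$; for $l>3n/4$ this follows from (\ref{eq:beta}). Store $u$ and the rank of $x$ among the words of weight $l$. The covering word is $x$ itself.

\smallskip
Otherwise let $b=\lfloor\log\binom{l+r}r\rfloor\le N$. Let $\mu$ be the integer formed by the first $b$ bits of $u$, and let $z$ be the second half of $u$. Let $A$ be the set of seeds that are good for $(x,\mu)$. The encoder tests $G(z,y)\in A$ for each of the polynomially many $y$.

\smallskip\noindent\emph{Case 2: some $\sigma=G(z,y)$ is good.} Take $c$ as in Proposition \ref{prop:zero} and put $x'=c[\mu]$. Store $y$, the rank of $x'$ among the words of weight $l$, the place of $c$ in $L_\sigma(x')$, and $u$ without its first $b$ bits. By Proposition \ref{prop:size}, the length is
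$$2N-b+\log\binom nl+O(\log n)\le2N+\log\beta(n,r)+O(\log n).$$
The decoder reads $z$ and $x'$, and computes $\sigma$ and then $c$. From $c$ and $x'$ it finds $\mu$, which is the missing part of $u$.

\smallskip\noindent\emph{Case 3: no $G(z,y)$ is good.} Store $x$, the first half of $u$, and the string $\alpha$ of Lemma \ref{lem:nw}. This takes at most $n+3N/2$ bits, which is at most $2N+\log\beta(n,r)$ by (\ref{eq:beta}). The decoder knows $x$ and $\mu$, so it can test membership in $A$ and recover $z$. The covering word is $x$ itself.
\end{proof}

It remains to start the process, since at first there are no other data to carry.

\begin{theorem}\label{thm:small}
For $1\le R\le n^{2/3}$ there are explicit $(n,R)^+$-codes of redundancy $O(\log n)$, and hence of size $n^{O(1)}K^+(n,R)$. More generally, for $1\le R\le n$ there are explicit $(n,R)^+$-codes of redundancy $O((1+R^3/n^2)\log n)$. In both cases the encoder runs in expected polynomial time on every input. All implied constants are absolute.
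\end{theorem}
\begin{proof}
Let $R\le n^{2/3}$. We may assume that $n$ is large. Cut $x$ into blocks of lengths $n_j=\lceil n^{j/150}\rceil$ for $50\le j\le149$, and a last block of the remaining length $n_{150}\ge n/2$. Put $r_j=\lfloor Rn_j/n\rfloor$. Then $\sum r_j\le R$ and $r_j\le n_j^{2/3}$.

The encoder maintains a string, which at first is a copy of block 50. For $j=51,\dots,150$, let $u$ be the last $2\lceil n_j^{0.96}\rceil$ bits of the string. Apply Proposition \ref{prop:step} to block $j$ and $u$ with radius $r_j$, and replace $u$ by the result. There are always enough bits. Indeed, by (\ref{eq:beta}) the string has length at least $n_{j-1}/2$, whereas $n_j=O(n_{j-1}^{1.02})$ and $1.02\cdot0.96<1$.

The final string is the index. The decoder undoes the steps in reverse order and obtains a covering word for each block. On a malformed index, or if it exceeds its time bound, it prints the all-ones word. Since $Rn_{50}/n\le2$, we have $n_{50}=F(n_{50},Rn_{50}/n)+O(\log n)$. So the index has length
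$$
\sum_{j=50}^{150}F(n_j,Rn_j/n)+O(\log n)=F(n,R)+O(\log n),
$$
and Proposition \ref{prop:size} gives the first claim.

For general $R$, cut $x$ into $O(1+R^3/n^2)$ blocks of length at most $(n/R)^3$. Give a block of length $n'$ the radius $\lfloor Rn'/n\rfloor\le(n')^{2/3}$. By the above, or trivially if this radius is zero, its index has length $F(n',Rn'/n)+O(\log n)$. Add these lengths and use the homogeneity of $F$.
\end{proof}

\section{Explicit codes for large radius}\label{sec:large}

The second construction uses nothing specific to asymmetric balls, so we give it in general. Fix an alphabet of size $a\ge2$. In this section, implied constants may depend on $a$. Let $n\ge2$, and let $\nu=2^h$ be the least power of two that is at least $n$.

The \emph{joint type} $J$ of two words $x$ and $c$ records the number $J_{\alpha\gamma}$ of positions $i$ with $(x_i,c_i)=(\alpha,\gamma)$. Let $(X,Y)$ be a random pair of letters with distribution $J/n$. Put $P(\gamma|\alpha)=\mathbf P(Y=\gamma\mid X=\alpha)$ and $Q(\gamma)=\mathbf P(Y=\gamma)$. For $J_{\alpha\gamma}>0$, let
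$$\xi(\alpha,\gamma)=\log\big(P(\gamma|\alpha)/Q(\gamma)\big)\in[-h,h].$$
Finally, define
$$
I(J)=n\,\mathbf E\,\xi(X,Y),\qquad\kappa(J)=\min\{I(J),\,n\log a-I(J)\}.
$$
Thus $I(J)$ is $n$ times the mutual information of $X$ and $Y$. We use two standard facts about types \cite{CK}. Let $\mathcal X$ be the set of words whose letter counts are the first marginal of $J$.
\begin{itemize}
\item[(T1)] If $x\in\mathcal X$ and the letters $c_i$ are drawn independently from $P(\cdot|x_i)$, then $(x,c)$ has joint type $J$ with probability at least $(n+1)^{-a^2}$.
\item[(T2)] A word $c$ has joint type $J$ with at most $(n+1)^a2^{-I(J)}|\mathcal X|$ words $x$.
\end{itemize}

\subsection{Spreading the information evenly}

\begin{lemma}\label{lem:var}
$n\,\mathrm{Var}\,\xi(X,Y)=O(h\,\kappa(J))$.
\end{lemma}
\begin{proof}
For $t\ge0$ we have $t\ln^2t\le(2+\max\{\ln t,0\})(t\ln t-t+1)$. For $t\le1$ this holds because the right side minus the left has derivative $-\ln^2t$ and vanishes at 1. For $t\ge1$ it reduces to $(t+1)\ln t\ge2(t-1)$. Consequently, probability distributions with $P'\le bQ'$ satisfy
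\begin{equation}\label{eq:var}
\sum P'\ln^2(P'/Q')\le(2+\ln b)\sum P'\ln(P'/Q').
\end{equation}
Applying this to the law of $(X,Y)$ and the product of its marginals gives $n\,\mathbf E\,\xi^2=O(hI(J))$.

For the other bound, write $\xi-\log a=\log P(Y|X)-\log(aQ(Y))$, and let $\mathsf H$ denote entropy. The first term lies in $[-h,0]$, so its second moment is at most $h\,\mathsf H(Y|X)$. By (\ref{eq:var}), that of the second term is $O(\log a-\mathsf H(Y))$. The nonnegative quantities $\mathsf H(Y|X)$ and $\log a-\mathsf H(Y)$ add up to $\log a-I(J)/n$.
\end{proof}

A \emph{plan} is a reordering of the $n$ positions together with integers $\phi_1,\dots,\phi_n$ of absolute value at most $h+1$. We write $\phi(S)=\sum_{i\in S}\phi_i$, and similarly for other sequences.

\begin{lemma}\label{lem:plan}
For $1\le m\le n^{O(1)}$ there is a family of plans, computed in polynomial time from descriptions of $L=O(mh)$ bits, with the following property. Let $\xi_1,\dots,\xi_n\in[-h,h]$ have mean $\bar\xi$ and satisfy $\sum(\xi_i-\bar\xi)^2\le m^3$. Then for some plan in the family, after its reordering,
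\begin{equation}\label{eq:follow}
|\xi(S)-\phi(S)|\le\theta:=2hm+4\qquad\mbox{for every interval }S.
\end{equation}
\end{lemma}
\begin{proof}
Cut the positions greedily into maximal consecutive pieces, each of which is a single position or has $\sum(\xi_i-\bar\xi)^2\le m^2$. Two successive pieces contribute more than $m^2$, so there are at most $2m+1$ pieces.

Within one piece, let $y_i$ be $\xi_i$ minus the mean of the piece. Then $\sum y_i=0$ and $\sum y_i^2\le m^2$. Identify $\{1,\dots,\nu\}$ with $\F_\nu$, let $\pi$ be a random affine permutation, and put $Y_S=\sum_{\pi(i)\in S}y_i$. The affine group is 2-transitive and $\sum_{i\ne j}y_iy_j\le0$, so $\mathbf EY_S^2\le m^2|S|/\nu$. Hence some $\pi$ has $\sum_SY_S^2\le hm^2$, where $S$ runs over the proper dyadic intervals. A proper initial segment is a disjoint union of at most $h$ of these. By the Cauchy--Schwarz inequality, ordering the piece by $\pi$ makes all partial sums of the $y_i$ at most $hm$ in absolute value.

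For each piece, the description gives its endpoint, its permutation $\pi$, and its mean rounded to a multiple of $1/n$. Let $\rho_i$ be the rounded mean of the piece containing $i$, and define $\phi$ by $\phi_1+\dots+\phi_t=\lfloor\rho_1+\dots+\rho_t\rfloor$. The partial sums of $\xi$ and $\phi$ then differ by at most $hm+2$.
\end{proof}

\subsection{A tree of hash conditions}

The next proposition is an explicit form of the type covering lemma \cite{CK}. It rests on a simple observation. A set on which a hash function is nearly uniform may miss a prescribed value, but two such sets must have nearly the expected number of pairs with equal values.

\begin{prop}\label{prop:type}
For every joint type $J$ there is an explicit code, with indices of length $I(J)+O(h^3+h^{10/3}\kappa(J)^{1/3})$, in which every $x\in\mathcal X$ has joint type $J$ with some codeword.
\end{prop}
\begin{proof}
By Lemma \ref{lem:var}, we can choose a positive integer $m=O(1+(h\kappa(J))^{1/3})$ with $n\,\mathrm{Var}\,\xi\le m^3$. Take $L$ and $\theta$ from Lemma \ref{lem:plan}, and put
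$$
W=2\nu(n+1)^{a^2},\qquad\eta=2^{-L}W^{-2},\qquad\varepsilon=1/(2\nu W).
$$
Choose an integer $\Delta=O(mh)$ with $\Delta\ge3h+1$ and $2^\Delta\ge16\cdot2^\theta/(\eta\varepsilon)$.

\medskip\noindent\emph{The code.}
An index first specifies a plan, and we number the positions in its order. Add dummy positions $n<i\le\nu$, which carry no letter and have $\phi_i=0$. The index next specifies binary maps $T_0,\dots,T_{h-1}$ from Lemma \ref{lem:hash}. Here $T_j$ has $j\Delta$ output bits, $\Lambda=2\nu\Delta$ and $e=h\Delta+\lceil\log(\Lambda/\varepsilon)\rceil$. Shorter inputs are padded with zeros. Two distinct strings of equal length collide under a random $T_j$ with probability at most $(1+\varepsilon)2^{-j\Delta}$.

We define a vector space $U_S$ for each dyadic interval $S$. Let $U_{\{i\}}=\F_2^{\Delta+\phi_i}$. If $S$ has halves $S'$ and $S''$ of length $2^j$, let
$$
U_S=\{(u',u'')\in U_{S'}\times U_{S''}:T_ju'=T_ju''\}.
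$$
An element of $U_S$ \emph{spells} a word on the non-dummy positions of $S$, as follows. Assign $nQ(\gamma)$ of the residues modulo $n$ to each letter $\gamma$. The letter at $i$ is the one assigned to the integer formed by the first $2h$ bits of component $i$.

The last part of the index consists of $D=\lceil I(J)\rceil+\theta+(h+1)\Delta$ bits. The decoder computes a basis of $U=U_{\{1,\dots,\nu\}}$ by Gaussian elimination. If $\dim U\le D$, it uses the first $\dim U$ of these bits as coefficients and prints the word spelled by the resulting vector. Otherwise it prints a fixed word. The index has length $L+2he+D=I(J)+O(h^3m)$, as required.

\medskip\noindent\emph{Cells.}
Fix $x\in\mathcal X$. Extend $P(\cdot|x_i)$ and $Q$ to product measures $P$ and $Q$ on words, and on subwords. For every $c$ of joint type $J$ with $x$, the numbers $\xi_i=\xi(x_i,c_i)$ satisfy (\ref{eq:follow}) for some plan. By (T1), one plan serves a set $\mathcal F$ of such words with $P(\mathcal F)\ge2^{-L}(n+1)^{-a^2}>W\eta$. Fix this plan.

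For a dyadic interval $S$ and a joint type $t$ on $S$, we define a set $B(S,t)$, working up from the single positions. It consists of the words on $S$ of positive $P$-measure that have joint type $t$ with $x|_S$ and, if $|S|>1$, whose two halves lie in cells. The sum $\xi(S)$ is constant on this set. We declare $B(S,t)$ to be a \emph{cell} if $P(B(S,t))\ge\eta$ and $|\xi(S)-\phi(S)|\le\theta$.

There are at most $W$ pairs $(S,t)$. Suppose that a word of $\mathcal F$ lies in no cell, and take a minimal dyadic interval $S$ on which its restriction lies in no cell. By (\ref{eq:follow}), that restriction lies in a set $B(S,t)$ of measure less than $\eta$. Such words have total measure at most $W\eta<P(\mathcal F)$. Hence $B(\{1,\dots,\nu\},J)$ is a cell, and in particular every dyadic interval has a cell.

For a cell $B$ on an interval $S$ of length $2^j$, put
$$\lambda(B)=2^{\phi(S)+(j+1)\Delta}Q(B).$$
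Since $Q(B)=2^{-\xi(S)}P(B)$, the choice of $\Delta$ gives
\begin{equation}\label{eq:big}
\lambda(B)\ge\eta\,2^{(j+1)\Delta-\theta}\ge16\cdot2^{j\Delta}/\varepsilon.
\end{equation}
A cell $B$ on an interval of length $2^{j+1}$ is a disjoint union of products $B'\times B''$ of cells on its halves. Summing over these products,
\begin{equation}\label{eq:rec}
\lambda(B)=2^{-j\Delta}\sum\lambda(B')\lambda(B'').
\end{equation}

\medskip\noindent\emph{Choosing the hash functions.}
For a cell $B$ on $S$, let $\cL(B)$ be the set of elements of $U_S$ that spell a word of $B$. Put $\psi_j=(1-1/\nu)^{2^{j+1}-1}$, which is at least $1/16$ for $j\le h$. We choose $T_0,T_1,\dots$ in turn so that, for every dyadic interval $S$ of length $2^j$ and every cell $B$ on it,
\begin{equation}\label{eq:ind}
|\cL(B)|\ge\psi_j\lambda(B)\qquad\mbox{and}\qquad\dim U_S=\phi(S)+(j+1)\Delta.
\end{equation}
For $j=0$ this holds because a uniform $2h$-bit integer has each residue modulo $n$ with probability at least $(1-1/\nu)/n$.

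Suppose that (\ref{eq:ind}) holds for some $j<h$. The sets $\cL(B)$ at this level do not depend on $T_j$. Let $p_B$ be the distribution of $T_ju$ for uniform $u\in\cL(B)$, and put
$$\chi(B)=2^{j\Delta}\sum_v\big(p_B(v)-2^{-j\Delta}\big)^2=2^{j\Delta}\sum_vp_B(v)^2-1.$$
For a random $T_j$, the collision bound and (\ref{eq:big}) give $\mathbf E\chi(B)\le2^{j\Delta}/|\cL(B)|+\varepsilon\le2\varepsilon$. There are at most $W$ cells, so some $T_j$ has $\chi(B)\le1/\nu$ for all cells at this level. Fix it. By the Cauchy--Schwarz inequality, any two of these cells satisfy
$$
2^{j\Delta}\sum_vp_{B'}(v)p_{B''}(v)\ge1-\sqrt{\chi(B')\chi(B'')}\ge1-1/\nu.
$$
So at least $(1-1/\nu)2^{-j\Delta}|\cL(B')|\,|\cL(B'')|$ pairs in $\cL(B')\times\cL(B'')$ have equal hash values. Since $\psi_{j+1}=(1-1/\nu)\psi_j^2$, equation (\ref{eq:rec}) gives the first part of (\ref{eq:ind}) for $j+1$.

Also, $\chi(B')<1$ forces $p_{B'}$ to be positive on more than half of $\F_2^{j\Delta}$. The linear map $T_j$ is therefore onto on each $U_{S'}$, and $\dim U_S=\dim U_{S'}+\dim U_{S''}-j\Delta$. This gives the second part.

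For $j=h$ we obtain $\dim U\le I(J)+\theta+(h+1)\Delta\le D$, and some element of $U$ spells a word of joint type $J$ with $x$. That word is in the code.
\end{proof}

A \emph{covering rule} is a relation ``$c$ covers $x$'' on words of length $n$ that is invariant under permuting the positions of both words together, and in which every word is covered by some word. It is specified by its list of allowed joint types. A code for the rule is a set of words covering every word.

\begin{theorem}\label{thm:large}
Suppose that the smallest code for a covering rule has size $2^k$, and let $\kappa=\min\{k,\,n\log a-k\}$. Then the rule has an explicit code of redundancy $O(\kappa^{1/3}\log^{10/3}n+\log^5n)$.
\end{theorem}
\begin{proof}
For each class $\mathcal X$ of words with given letter counts, choose an allowed joint type $J$ with this first marginal and with $I(J)$ least. The numbers $2^{I(J)}$ are rational, so they can be compared exactly. There are at most $(n+1)^{a^2}$ joint types, so (T2) gives $I(J)=k'-t$, where $k'=k+(a^2+a)\log(n+1)$ and $t\ge0$. It follows that $\kappa(J)\le\kappa+t+O(h)$. Take the union of the codes of Proposition \ref{prop:type}, spending $O(h)$ bits to name $\mathcal X$. The length needed for $\mathcal X$ is at most
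$$
k-t+O\big(h^{10/3}(\kappa+t+h)^{1/3}\big)\le k+O(h^{10/3}\kappa^{1/3}+h^5),
$$
because $bt^{1/3}-t\le b^{3/2}$ for all $b,t\ge0$.
\end{proof}

A binary ball of radius $R$ has at most $(n+1)^R$ elements, so for binary codes $\kappa\le R\log(n+1)$.

\begin{cor}\label{cor:all}
For $1\le R\le n$ there are explicit asymmetric covering codes, and explicit symmetric covering codes, of length $n$ and radius $R$ with redundancy $O(R^{1/3}\log^5n)$.
\end{cor}

Theorem \ref{thm:large} also applies to the variants proposed at the end of \cite{CEK} that use larger alphabets, powers of a fixed poset, separate budgets for the two directions, or a radius depending on the weight. It gives explicit covering designs as well, if words of the wrong weight are declared to be covered by everything.

\section{Conclusion}\label{sec:conclusion}

Table \ref{tab:bounds} collects the bounds. We have not determined $K^+(n,R)$ up to a constant factor for polynomially growing $R$. That question of \cite{CEK} remains open, as does its symmetric counterpart. We have also made no attempt to reduce the exponent of the polynomial in Theorem \ref{thm:small}, which is large.

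The most natural next problem is to reach redundancy $O(\log n)$ for all radii. Proposition \ref{prop:zero} stops at $n^{2/3}$ because $q$ must be an integer. Beyond that point, rounding $(n-l)/r$ can move the expected number of zeros by many standard deviations. For symmetric codes we know no substitute for zero sets, even when $R=n^{0.01}$. In Section \ref{sec:large} the exponent $1/3$ comes from balancing the length of a plan against its accuracy, and we do not know whether it can be lowered.

Our first encoder uses random bits only to search for the string $\alpha$ of Lemma \ref{lem:nw}. Can it be made deterministic? Finally, we have given no efficient encoder for the codes of Theorem \ref{thm:large}, and it would be useful to have one.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
Codes & Redundancy & Encoder time & Source\\ \hline\hline
asymmetric, any $R$ & $\le8R$ & polynomial & Prop.\ \ref{prop:const}\\ \hline
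asymmetric, $R\le n^{2/3}$ & $O(\log n)$ & expected polynomial & Thm.\ \ref{thm:small}\\ \hline
asymmetric, $R>n^{2/3}$ & $O(R^3n^{-2}\log n)$ & expected polynomial & Thm.\ \ref{thm:small}\\ \hline
either kind, any $R$ & $O(R^{1/3}\log^5n)$ & no claim & Cor.\ \ref{cor:all}\\ \hline
\end{tabular}
\caption{Explicit binary covering codes}\label{tab:bounds}
\end{center}
\end{table}

\end{document}
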